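\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u^\ep}
\newcommand{\ve}{v^\ep}
\newcommand{\g}{g^\ep}
\newcommand{\te}{t^\ep}
\newcommand{\om}{\Omega}
\newcommand{\ombar}{\overline{\Omega}}
\newcommand{\dom}{\partial\Omega}
\newcommand{\am}{\alpha_-}
\newcommand{\ap}{\alpha_+}
\newcommand{\apm}{\alpha_\pm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\Lop}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the generation and motion\\ of Allen-Cahn interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
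Alfaro, Hilhorst and Matano proved that a solution of
$u_t=\Delta u+\ep^{-2}(f(u)-\ep\g(x,t,u))$, with $f$ bistable and with initial
data independent of $\ep$, forms a transition layer by the time
$f'(a)^{-1}\ep^2|\ln\ep|$, where $a$ is the unstable zero of $f$, and that the
layer then stays within $O(\ep)$ of a forced mean curvature flow. We give a
short proof of this theorem, under weaker assumptions on $\g$. An explicit
logistic sub-solution replaces the analysis of the ordinary differential
equation $\dot u=f(u)$, and no decay estimate for the corrector is needed.

The corresponding theorem for systems of FitzHugh-Nagumo type follows from the
same sub-solutions by a continuity argument.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}

\subsection{Perturbed Allen-Cahn equation}

A fast bistable reaction splits a domain into two phases. Diffusion keeps a
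thin layer between them and moves it by curvature. For general initial data,
the sharp form of this statement is a theorem of Alfaro, Hilhorst and Matano
\cite{AHM}. Our purpose is to prove their theorem more simply.

Let $\om\subset\R^N$, $N\geq2$, be a smooth bounded domain with outer normal
$\nu$, and let $\ue$ be the classical solution of
\[
(P^\ep)\quad
\begin{cases}
u_t=\Delta u+\ep^{-2}\big(f(u)-\ep\g(x,t,u)\big)&\text{in }\om\times(0,T],\\
\partial_\nu u=0&\text{on }\dom\times(0,T],\\
u(\cdot,0)=u_0&\text{in }\om.
\end{cases}
\]
The function $f\in C^2(\R)$ vanishes only at three points $\am<a<\ap$, and
\[
f'(\apm)<0,\qquad \mu:=f'(a)>0,\qquad \int_{\am}^{\ap}f(u)\,du=0.
\]
The perturbation $\g$ and its limit $g$ are continuous on
$\ombar\times[0,T]\times\R$ and locally Lipschitz in $u$, uniformly in $(x,t)$.
We assume that
\begin{align}
|g(x,t,u)-g(y,s,u)|&\leq C\big(|x-y|+|t-s|^{1/2}\big),\label{g-reg}\\
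|\g(x,t,u)-g(x,t,u)|&\leq C\ep.\label{g-close}
\end{align}
Here \eqref{g-reg} is required on each compact subset of
$\om\times[0,T]\times\R$, and \eqref{g-close} on each compact subset of
$\ombar\times[0,T]\times\R$, with $C$ depending on the subset.

The initial data $u_0\in C^2(\ombar)$ do not depend on $\ep$. The set
$\Gamma_0:=\{u_0=a\}$ is a closed $C^{3+\vartheta}$ hypersurface in $\om$,
$0<\vartheta<1$, on which $\n u_0\neq0$. We have $u_0<a$ in the region enclosed
by $\Gamma_0$, and $u_0>a$ in the part of $\ombar$ outside $\Gamma_0$.

The limit problem is the motion of a hypersurface $\Gamma_t$, starting from
$\Gamma_0$, by the law
\[
(P^0)\qquad \mathcal V=-(N-1)\kappa+\gamma(x,t),\qquad
\gamma(x,t):=c_0\int_{\am}^{\ap}g(x,t,u)\,du,
\]
where $\mathcal V$ is the outward normal velocity, $\kappa$ is the mean
curvature, and
\begin{equation}\label{phi}
c_0:=\Big(\int_{\am}^{\ap}\varphi(u)\,du\Big)^{-1},\qquad
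\varphi(u):=\Big(-2\int_{\am}^uf(s)\,ds\Big)^{1/2}.
\end{equation}
As in \cite{AHM}, we work on an interval $[0,T]$ on which $(P^0)$ has a
solution $\Gamma$ of class $C^{3+\vartheta,(3+\vartheta)/2}$ that does not meet
$\dom$. We write $\om_t^-$ and $\om_t^+$ for the parts of $\om$ inside and
outside $\Gamma_t$, and $\tilde u$ for the function equal to $\apm$ in
$\om^\pm_t$. Finally, $\mathcal N_r(\Gamma_t):=\{x\in\om:\dist(x,\Gamma_t)<r\}$.

The following is Theorem 1.3 of \cite{AHM}.

\begin{thm}[Generation and motion of interface]\label{main}
Let $0<\eta<\min(a-\am,\ap-a)$ and put $\te:=\mu^{-1}\ep^2|\ln\ep|$. There are
$\ep_0,C>0$ such that, for $0<\ep<\ep_0$ and $\te\leq t\leq T$,
\begin{align*}
\am-\eta\leq\ue(x,t)&\leq\ap+\eta&&\text{for }x\in\om,\\
|\ue(x,t)-\apm|&\leq\eta&&\text{for }x\in\om_t^\pm\setminus\mathcal N_{C\ep}(\Gamma_t).
\end{align*}
\end{thm}

The accompanying results of \cite{AHM} on convergence and on the level set
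$\Gamma^\ep_t:=\{x\in\om:\ue(x,t)=a\}$ come from the same proof.

\begin{cor}[Convergence and error estimate]\label{error}
If $0<t\leq T$ and $x\in\om_t^\pm$, then $\ue(x,t)\to\apm$ as $\ep\to0$. There
is $C>0$ such that, for small $\ep$ and all $t\in[0,T]$, the Hausdorff distance
between $\Gamma_t^\ep$ and $\Gamma_t$ is at most $C\ep$.
\end{cor}

\begin{rem}
In \cite{AHM}, $\g_u$ and the $C^{1+\vartheta,(1+\vartheta)/2}$ norm of
$\g(\cdot,\cdot,u)$ are bounded uniformly in $\ep$, and \eqref{g-close} holds.
These conditions imply ours. The further conditions imposed there, namely
$|\Delta_x\g|+|\g_t|\leq C/\ep$ and $\partial_\nu\g=0$, are not needed. That the
last one is only technical was noted in \cite{AM}.
\end{rem}

The law of motion goes back to Allen and Cahn \cite{AC}. The formation of layers
from general data was established by de Mottoni and Schatzman \cite{MS} and by
Chen \cite{C}, who obtained the error $O(\ep|\ln\ep|)$. For data that already
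have a layer there are finer estimates, such as those of Bellettini and Paolini
\cite{BP}, and a short proof of convergence rates by Fischer, Laux and Simon
\cite{FLS}; these do not address generation. The method of \cite{AHM} has been
adapted to nonlocal, quasilinear and stochastic equations
\cite{A,AH,EFHPS,AAKM}. The proofs of the $O(\ep)$ estimate known to us build
their first barrier from the flow $Y(\tau,\xi)$ of $\dot Y=f(Y)$, or of a
perturbation of this equation. They need bounds on $Y$ and
$Y_{\xi\xi}/Y_\xi$ up to times of order $|\ln\ep|$; see
\cite[Sections 3 and 4]{AHM}. (For the cubic nonlinearity the flow is explicit,
a fact used in \cite{HLR}.)

We keep from \cite{C,AHM} the plan of using two barriers in succession, and the
correction of the first one by a term that grows exponentially in $t/\ep^2$. The
second barrier is a shifted and lowered standing wave, as in Fife and McLeod
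\cite{FM}; its corrector and its factor $e^{Lt}$ are taken from \cite{AHM}. The
simplification comes from three changes.
\begin{enumerate}
\item The first barrier only has to lift $\ue$ a fixed small amount above $a$.
So we may replace $f$ by a parabola lying below it, and the barrier becomes an
explicit fraction. The flow of $f$ never appears, and a constant shift takes
care of $\g$.
\item The second barrier takes over shortly \emph{before} $\te$ and finishes the
generation. This is possible because the inequality of Fife and McLeod holds for
every vertical shift smaller than $\ap-a$.
\item We lower the second barrier by an extra term $M\ep d^2$, where $d$ is the
distance to $\Gamma_t$. It absorbs the errors made away from the interface, so
that boundedness is all we need to know about the corrector.
\end{enumerate}

\subsection{Singular limit of reaction-diffusion systems}

Consider next
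\[
(RD^\ep)\quad
\begin{cases}
u_t=\Delta u+\ep^{-2}\big(f(u)+\ep f_1(u,v)+\ep^2f_2^\ep(u,v)\big),\\
v_t=D\Delta v+h(u,v),
\end{cases}
\]
with Neumann conditions, $u_0$ as above and $v_0\in C^2(\ombar)$. Here $D>0$,
the functions $f_1,f_2^\ep,h$ are $C^2$, and $f_2^\ep$ is locally bounded
uniformly in $\ep$. The FitzHugh-Nagumo system has $f_1=-v$, $f_2^\ep=0$ and $h$
linear. In the limit problem, $\Gamma$ solves $(P^0)$ with
$g=-f_1(u,\tilde v(x,t))$, and $\tilde v\in C(\ombar\times[0,T])$ solves
\[
\tilde v_t=D\Delta\tilde v+h(\tilde u,\tilde v),\qquad
\partial_\nu\tilde v=0,\qquad\tilde v(\cdot,0)=v_0.
\]
We fix a solution $(\Gamma,\tilde v)$ on $[0,T]$, with $\Gamma$ as above.

\begin{thm}[Systems]\label{system}
Let $(\ue,\ve)$ solve $(RD^\ep)$, with $\ve$ bounded on $\om\times[0,T]$
uniformly in $\ep$. Then $|\ve-\tilde v|\leq C\ep$ on $\om\times[0,T]$ for small
$\ep$, and $\ue$ satisfies the conclusions of Theorem \ref{main} and Corollary
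\ref{error}.
\end{thm}

The sign conditions on $h$ in \cite{AHM} serve to provide a rectangle in the
$(u,v)$-plane that contains the data, does not depend on $\ep$, and is invariant
for the reaction terms. Such a rectangle is invariant for $(RD^\ep)$
\cite[Chapter 14]{S}, so $\ve$ is bounded. Thus Theorem \ref{system} contains
the results of \cite{AHM} for systems. Our proof uses the heat kernel in the
same way as theirs, but needs no estimate of the dependence of $\Gamma$ on $g$.

Section \ref{s:prelim} introduces the standing wave and its corrector. The two
barriers are constructed in Sections \ref{s:gen} and \ref{s:motion} and are
joined in Section \ref{s:proof}, which completes the proof of Theorem
\ref{main}. Section \ref{s:RD} treats systems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The standing wave and its corrector}\label{s:prelim}

\subsection{Conventions}

Replacing $u$ by $u-a$, we assume $a=0$. Put
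$R:=\|u_0\|_\infty+2(\ap-\am)$, and let $G>0$ be a bound for $|\g|$ on
$\{|u|\leq R\}$, independent of $\ep$. Apart from the existence of $G$,
assumption \eqref{g-close} is not used before Subsection \ref{ss:end}. Constants
never depend on $\ep$, and $\ep$ is always taken small after they have been
chosen.

Since $f(R)<0<f(-R)$, the maximum principle gives $|\ue|\leq R$. Set
\[
\Lop w:=\ep^2(w_t-\Delta w)-f(w)+\ep\g(x,t,w).
\]
We call a continuous function $w\leq R$ a \emph{sub-solution} if, on the set
$\{w>-R\}$, it is $C^{2,1}$ and satisfies $\Lop w\leq0$ and the Neumann
condition. A sub-solution that lies below $\ue$ at some time stays below it.
This is the usual comparison principle, whose proof involves only the set
$\{w>\ue\}\subset\{w>-R\}$.

Let $\tilde d(x,t)$ be the signed distance to $\Gamma_t$, positive in $\om_t^+$.
Choose $d_0>0$ so that $\dist(\Gamma_t,\dom)>3d_0$ and $\tilde d$ is $C^{2,1}$
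on $\{|\tilde d|\leq3d_0\}$. Put $d:=\zeta(\tilde d)$, where $\zeta$ is smooth,
odd and nondecreasing, $\zeta(s)=s$ on $[0,d_0]$, and $\zeta$ is constant on
$[2d_0,\infty)$. Then $d$ is constant near $\dom$. Fix also
$\chi\in C_c^\infty(\om)$ with $0\leq\chi\leq1$ and $\chi=1$ outside the collar
$\{\dist(x,\dom)\leq d_0\}$. On $\ombar\times[0,T]$ we have
\begin{equation}\label{d}
\big|1-|\n d|^2\big|+|1-\chi|\leq C|d|^3,\qquad |d_t-\Delta d+\gamma|\leq C|d|.
\end{equation}
Indeed, the left-hand sides are bounded, and the first vanishes for $|d|<d_0$.
The second vanishes on $\Gamma_t$ by $(P^0)$. It is Lipschitz along the normals
near $\Gamma_t$, because there $d_t$ is constant and
$\Delta d=\sum_i\kappa_i/(1+\kappa_id)$, with $\kappa_i$ the principal
curvatures.

The substitution
\begin{equation}\label{sym}
\big(u,\ d,\ f(u),\ g(x,t,u)\big)\longmapsto
\big(-u,\ -d,\ -f(-u),\ -g(x,t,-u)\big),
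\end{equation}
with $\g$ treated like $g$, preserves \eqref{d} and all our assumptions, except
that the other phase now touches $\dom$. We shall not use which phase does. It
is therefore enough to bound $\ue$ from below.

\subsection{The standing wave}

The function $\varphi$ of \eqref{phi} is comparable to $(u-\am)(\ap-u)$ on
$[\am,\ap]$, and $\varphi'=-f/\varphi$ is bounded. Define $U$ by
$U'=\varphi(U)$, $U(0)=0$. Then $U$ increases from $\am$ to $\ap$, and for some
$\lambda>0$
\begin{equation}\label{U}
U''+f(U)=0,\quad |U''|\leq CU',\quad
|U(z)-\apm|+U'(z)\leq Ce^{-\lambda|z|}\ \ (\pm z\geq0).
\end{equation}
The next inequality is that of Fife and McLeod \cite{FM}.

\begin{lem}\label{FM}
For each $q_0\in(0,\ap)$ there are $\beta,B>0$ such that
\[
f(U-q)-f(U)\geq(3\beta-BU')\,q\qquad\text{on $\R$, for }0\leq q\leq q_0.
\]
\end{lem}

\begin{proof}
The quotient $(f(u-q)-f(u))/q$, extended by $-f'(u)$ at $q=0$, is continuous on
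$[\am,\ap]\times[0,q_0]$. It is positive for $u=\apm$, since $f'(\apm)<0$ and
$f>0$ on $(-\infty,\am)\cup(0,\ap)$. So it is at least some $3\beta>0$ for $u$
near $\apm$. For the other values of $u$, $\varphi(u)$ is bounded away from
zero, and we take $B$ large.
\end{proof}

\subsection{The corrector}

By \eqref{d}, the leading term of $\Lop\,U(d/\ep)$ near $\Gamma$ is
$\ep(g(x,t,U)-\gamma U')$. The following function cancels it.

\begin{lem}\label{corrector}
For small $\ep$ there is a function $V=V^\ep(x,t,z)$, smooth in $(x,t)$, $C^2$
in $z\in\R$ and zero for $x$ near $\dom$, such that
\begin{gather}
\big|V_{zz}+f'(U)V-g(x,t,U)+\gamma U'\big|\leq C(\ep+d^2),\label{V-eq}\\
|V|+|V_z|+|V_{zz}|+|\n_xV_z|+\ep|\Delta_xV|+\ep|V_t|\leq C.\label{V-est}
\end{gather}
\end{lem}

\begin{proof}
For $\sigma\in C([\am,\ap])$ put $\bar\sigma:=c_0\int_{\am}^{\ap}\sigma$ and
\[
H(u):=\int_{\am}^u(\sigma-\bar\sigma\varphi),\qquad
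(S\sigma)(z):=U'(z)\int_0^z\frac{H(U(s))}{U'(s)^2}\,ds.
\]
Since $U'''+f'(U)U'=0$, differentiation gives
\begin{equation}\label{S}
(S\sigma)''+f'(U)\,S\sigma=\sigma(U)-\bar\sigma U'.
\end{equation}
By the choice of $c_0$, $H$ vanishes at both $\am$ and $\ap$, so
$|H|\leq C\|\sigma\|_\infty\varphi$. Hence
\[
|S\sigma|\leq C\|\sigma\|_\infty\,\varphi(U)\Big|\int_0^U\frac{du}{\varphi(u)^2}\Big|
\leq C\|\sigma\|_\infty.
\]
By $(S\sigma)'=\varphi'(U)S\sigma+H(U)/\varphi(U)$ and \eqref{S}, the first two
derivatives obey the same bound. Thus $S$ is a bounded linear map from
$C([\am,\ap])$ to $C_b^2(\R)$.

Extend $\chi g$ by zero outside $\om$, and as a constant in $t$ on each side of
$[0,T]$. Let $\hat g$ be its mollification at scale $\ep$ in $x$ and $\ep^2$ in
$t$. By \eqref{g-reg}, $\chi g$ oscillates by $O(\ep)$ on these scales. So, for
$u\in[\am,\ap]$,
\[
|\hat g-\chi g|\leq C\ep,\qquad
|\hat g|+|\n_x\hat g|+\ep|\Delta_x\hat g|+\ep|\hat g_t|\leq C,
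\]
and $\hat g=0$ near $\dom$. Take $V(x,t,\cdot):=S\,\hat g(x,t,\cdot)$. Since $S$
commutes with derivatives in $x$ and $t$, \eqref{V-est} holds. Since
$|\hat g-g|\leq C(\ep+d^2)$ by \eqref{d}, \eqref{S} gives \eqref{V-eq}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generation of interface}\label{s:gen}

Let $F:=\max_{|u|\leq R}|f''|$, and put
\[
k:=\max\Big(\frac F\mu,\frac1{\ap}\Big),\qquad
\Phi(\xi):=\frac{\xi}{1+k\xi}\quad(\xi>-1/k).
\]
The function $\Phi$ is increasing and linearizes the logistic equation:
\begin{equation}\label{Phi}
\Phi(1-k\Phi)=\xi\Phi',\qquad -\Phi''/\Phi'=2k(1-k\Phi),\qquad
\Phi(\xi)\leq\min(\xi,1/k).
\end{equation}

\begin{lem}\label{gen}
There are $c_1,C_1>0$ such that, for small $\ep$ and $0\leq t\leq\te$,
\[
\ue(x,t)\geq\Phi\Big(c_1e^{\mu t/\ep^2}\big(d(x,0)-C_1\ep\big)\Big)
\qquad\text{whenever }d(x,0)\geq C_1\ep.
\]
\end{lem}

\begin{proof}
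Let $b:=2G/\mu$. If $u=b\ep+y$ and $|u|\leq R$, then
$f(u)\geq\mu u-\frac F2u^2\geq\mu u-Fy^2-Fb^2\ep^2$. So, for small $\ep$,
\begin{equation}\label{logistic}
f(u)-\ep\g(x,t,u)\geq\mu y-Fy^2+\ep(G-Fb^2\ep)\geq\mu y(1-ky).
\end{equation}

Let $m$ be the minimum of $u_0$ on the collar, and put
$\psi:=\chi u_0+(1-\chi)m$. Then $\psi\leq u_0$, and $\psi$ is constant near
$\dom$. Moreover $\psi$ has the sign of $u_0$ and equals $u_0$ near $\Gamma_0$,
where $\n u_0\neq0$. Hence, for some $c_1>0$, we have $\psi\geq c_1d(\cdot,0)$
on $\{d(\cdot,0)\geq0\}$.

With $\theta:=e^{\mu t/\ep^2}\geq1$ and a constant $\ell>0$, define
\[
w:=\max\{-R,\ b\ep+\Phi(\xi)\},\qquad
\xi:=\theta\,(\psi-b\ep)-\ell\ep^2\theta^2,
\]
and $w:=-R$ where $\xi\leq-1/k$. This function is continuous, and
$w\leq b\ep+\ap\leq R$. Where $w>-R$, it satisfies the Neumann condition, and
$-\Phi''/\Phi'\leq2k(1+2kR)$. There \eqref{logistic} and \eqref{Phi} give
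\begin{align*}
\Lop w&\leq\Phi'(\xi)\Big[\ep^2\xi_t-\mu\xi-\ep^2\Delta\xi
-\ep^2\frac{\Phi''}{\Phi'}|\n\xi|^2\Big]\\
&\leq\Phi'(\xi)\,\ep^2\theta^2\Big[-\mu\ell+|\Delta\psi|+2k(1+2kR)|\n\psi|^2\Big].
\end{align*}
Fix $\ell$ so large that the last bracket is negative. Then $w$ is a
sub-solution. As $\Phi(\xi)\leq\xi$, we have
$w(\cdot,0)\leq\max(-R,\psi)\leq u_0$, and so $w\leq\ue$. For $t\leq\te$ we have
$\ep\theta\leq1$, hence $\xi\geq\theta(\psi-(b+\ell)\ep)$. The lemma follows
with $C_1:=(b+\ell)/c_1$.
\end{proof}

From now on $\delta:=1/(6k)$, so that $6\delta\leq\ap$. The point of the next
statement is that $\delta$ does not depend on $A$.

\begin{cor}\label{handover}
For every $A\geq0$ there is $M_0>0$ such that, for small $\ep$, at the time
$t_0:=\te-A\ep^2$,
\[
\ue\geq\am-\delta\quad\text{in }\ombar,\qquad
\ue\geq3\delta\quad\text{where }d\geq M_0\ep.
\]
\end{cor}

\begin{proof}
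On $[-R,\am-\delta]$ we have $f\geq2m_0$ for some $m_0>0$. So $-R+m_0t/\ep^2$ is
a sub-solution until it reaches $\am-\delta$, which takes a time $O(\ep^2)<t_0$.
From then on we use the constant sub-solution $\am-\delta$. This proves the
first inequality. Next,
\begin{equation}\label{still}
|d(x,t)-d(x,0)|\leq C\te\leq\ep\qquad\text{for }0\leq t\leq\te,
\end{equation}
and $e^{\mu t_0/\ep^2}=e^{-\mu A}/\ep$. With $M_0:=C_1+1+e^{\mu A}/(c_1k)$,
Lemma \ref{gen} gives $\ue\geq\Phi(1/k)=3\delta$ where $d(x,t_0)\geq M_0\ep$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motion of interface}\label{s:motion}

Take $\beta,B$ from Lemma \ref{FM} with $q_0:=\ap-\delta$, and put
$\rho_0:=\ap-2\delta$. Given $K,L\geq1$, $M>0$ and $t_0\geq0$, define for
$t\geq t_0$
\[
\rho(t):=\rho_0e^{-\beta(t-t_0)/\ep^2}+\ep^2Le^{Lt},\qquad
p(t):=K+\frac B{\ep^2}\int_{t_0}^t\rho(s)\,ds.
\]
With $C_K:=K+B\rho_0/\beta+B$, we have
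\begin{equation}\label{p}
\ep^2p'=B\rho,\qquad\ep^2\rho'\geq-\beta\rho,\qquad1\leq p\leq C_Ke^{Lt}.
\end{equation}
The second barrier is
\begin{equation}\label{w}
w:=U(z)+\ep V(x,t,z)-q,\qquad z:=\frac d\ep-p(t),\qquad q:=\rho(t)+M\ep d^2.
\end{equation}
In place of \eqref{g-close} we assume that, up to some time $t_1\leq T$,
\begin{equation}\label{tol}
|\g-g|\leq\ep\sqrt L\,e^{Lt}\qquad\text{on }\ombar\times[0,t_1]\times[-R,R].
\end{equation}
For large $L$ this follows from \eqref{g-close}. The extra room will be used
only in Section \ref{s:RD}.

\begin{lem}\label{motion}
There is $M>0$, and for each $K\geq1$ there is $L_0$, with the following
property. If $L\geq L_0$, if $\ep$ is small in terms of $K$ and $L$, and if
\eqref{tol} holds, then $w$ is a sub-solution on $\ombar\times[t_0,t_1]$.
\end{lem}

\begin{proof}
In this proof, $C$ and the constants in $O(\cdot)$ do not depend on $K$, $L$,
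$M$, $t_0$ or $t_1$; only the smallness of $\ep$ depends on $K$, $L$, $M$. For
small $\ep$ we have $0\leq q\leq q_0$ and $|w|<R$. Near $\dom$, $w$ does not
depend on $x$. It remains to show that $\Lop w\leq0$.

By \eqref{p}, \eqref{V-est}, Taylor's formula and \eqref{tol},
\begin{align*}
\ep^2(\partial_t-\Delta)\,U(z)&=\ep U'(d_t-\Delta d)-B\rho U'-|\n d|^2U'',\\
\ep^2(\partial_t-\Delta)\,\ep V(x,t,z)&=-\ep|\n d|^2V_{zz}+O(\ep^2+\ep q),\\
-\ep^2(\partial_t-\Delta)\,q&\leq\beta q+O(M\ep^3),\\
-f(w)&=-f(U-q)-\ep f'(U)V+O(\ep^2+\ep q),\\
\ep\g(x,t,w)&\leq\ep g(x,t,U)+O(\ep^2+\ep q)+\ep^2\sqrt L\,e^{Lt}.
\end{align*}
We add these five lines. By \eqref{d}, \eqref{U} and \eqref{V-eq},
\begin{align*}
-|\n d|^2U''&=f(U)+O(|d|^3U'),\\
\ep U'(d_t-\Delta d)-\ep\big(|\n d|^2V_{zz}+f'(U)V-g(x,t,U)\big)
&=O(\ep|d|U'+\ep^2+\ep d^2),
\end{align*}
while Lemma \ref{FM} gives
\[
f(U)-f(U-q)-B\rho U'+\beta q\leq-2\beta q+BM\ep d^2U'.
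\]
Therefore
\[
\Lop w\leq-2\beta q+C\big(\ep|d|+M\ep d^2+|d|^3\big)U'
+C\big(\ep^2+M\ep^3+\ep q+\ep d^2\big)+\ep^2\sqrt L\,e^{Lt}.
\]
Since $d=\ep(z+p)$, $p\geq1$ and $U'$ decays exponentially,
$|d|^jU'\leq C(\ep p)^j$ for $j=1,2,3$. For small $\ep$ we have $M\ep p\leq1$
and $\ep p^2\leq1$. Hence, with $C_2$ independent of $K$, $L$ and $M$,
\[
\Lop w\leq-2\beta q+C_2\big(\ep^2p+\ep q+\ep d^2\big)+\ep^2\sqrt L\,e^{Lt}.
\]
Now fix $M:=C_2/\beta$. If $C_2\ep\leq\beta$, one term $-\beta q$ absorbs
$C_2\ep q$. The other equals $-\beta\rho-C_2\ep d^2$. By \eqref{p}, what is left
is
\[
\Lop w\leq\big(-\beta L+C_2C_K+\sqrt L\,\big)\,\ep^2e^{Lt},
\]
which is negative for large $L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{s:proof}

\subsection{Joining the two barriers}

\begin{prop}\label{sandwich}
For each $\eta>0$ there are $\beta>0$, $C_3\geq1$ and $L_0$ with the following
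property. If $L\geq L_0$, if $\ep$ is small in terms of $L$, and if \eqref{tol}
holds, then for $x\in\ombar$ and $\te\leq t\leq t_1$,
\begin{equation}\label{squeeze}
U\Big(\frac d\ep-C_3e^{Lt}\Big)-r(t)\leq\ue\leq
U\Big(\frac d\ep+C_3e^{Lt}\Big)+r(t),
\end{equation}
where $r(t):=C_3\ep+\frac\eta3e^{-\beta(t-\te)/\ep^2}$.
\end{prop}

\begin{proof}
The constants $\delta,\rho_0,\beta,B,M$ are already fixed. Choose $A\geq0$ with
$\rho_0e^{-\beta A}\leq\eta/3$, and take $t_0=\te-A\ep^2$ and $M_0$ from
Corollary \ref{handover}. Then choose $K\geq1$ with $U(M_0-K)\leq\am+\delta$,
and take $L_0$ from Lemma \ref{motion}.

For small $\ep$ we have $|\ep V|\leq\delta$, so the function \eqref{w} satisfies
\[
w(x,t_0)\leq U\Big(\frac{d(x,t_0)}\ep-K\Big)-\ap+3\delta.
\]
The right-hand side is at most $3\delta$ everywhere. Where $d<M_0\ep$, it is at
most $\am+4\delta-\ap\leq\am-\delta$. By Corollary \ref{handover}, $w\leq\ue$ at
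time $t_0$, and by Lemma \ref{motion} this persists up to $t_1$.

For $t\geq\te$, the choice of $A$ gives
\[
q+\ep|V|\leq\tfrac\eta3e^{-\beta(t-\te)/\ep^2}+\ep^2Le^{LT}+C\ep,
\]
and $\ep^2Le^{LT}\leq\ep$ for small $\ep$. Together with $p\leq C_Ke^{Lt}$, this
is the lower bound, with $C_3$ independent of $L$. The upper bound follows from
the symmetry \eqref{sym}; we keep the smaller $\beta$ and the larger $C_3$ and
$L_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{error}}\label{ss:end}

By \eqref{g-close} we can fix $L\geq L_0$ so that \eqref{tol} holds with
$t_1=T$. Choose $C$ so large that
\[
U(C-C_3e^{LT})\geq\ap-\frac\eta3,\qquad U(-C+C_3e^{LT})\leq\am+\frac\eta3.
\]
For small $\ep$ we have $r\leq2\eta/3$ on $[\te,T]$, and $\pm d\geq C\ep$ in
$\om_t^\pm\setminus\mathcal N_{C\ep}(\Gamma_t)$. Since $\am<U<\ap$,
\eqref{squeeze} gives Theorem \ref{main}.

For fixed $t>0$ we have $r(t)\to0$ as $\ep\to0$, so \eqref{squeeze} also gives
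the pointwise convergence. Finally, let $C':=\max(C,C_1+2)$, with $C_1$ large
enough for Lemma \ref{gen} and its mirror image under \eqref{sym}. Wherever
$|d|\geq C'\ep$, the function $\ue$ is nonzero and has the sign of $d$. This
follows from Theorem \ref{main} if $t\geq\te$, and from Lemma \ref{gen} and
\eqref{still} if $t\leq\te$. Hence
$\Gamma^\ep_t\subset\mathcal N_{C'\ep}(\Gamma_t)$, and $\Gamma_t^\ep$ meets every
normal segment of half-length $C'\ep$ centered on $\Gamma_t$. This proves
Corollary \ref{error}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to reaction-diffusion systems}\label{s:RD}

We prove Theorem \ref{system}. The component $\ue$ solves $(P^\ep)$, and
$\Gamma$ solves $(P^0)$, with
\[
\g:=-f_1(u,\ve(x,t))-\ep f_2^\ep(u,\ve(x,t)),\qquad g:=-f_1(u,\tilde v(x,t)).
\]
The bound $G$ exists because $\ve$ is bounded. Since $\tilde v_t-D\Delta\tilde v$
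is bounded and $v_0\in C^2(\ombar)$, the interior $L^p$ estimates
\cite[Chapter IV]{LSU} put $\tilde v$ in $W^{2,1}_p(\om'\times(0,T))$ for all
$\om'\subset\subset\om$ and $p<\infty$. This gives \eqref{g-reg}. Moreover, for
$|u|\leq R$,
\[
|\g-g|\leq C(\ep+\omega(t)),\qquad
\omega(t):=\|\ve(\cdot,t)-\tilde v(\cdot,t)\|_\infty.
\]
So it suffices to show that $\omega=O(\ep)$.

The function $\omega$ is continuous and $\omega(0)=0$. Let $t_1\leq T$ be the
largest time such that
\begin{equation}\label{boot}
\omega(t)\leq\ep L^{1/4}e^{Lt}\qquad\text{for }0\leq t\leq t_1.
\end{equation}
For large $L$ this implies \eqref{tol}, so Proposition \ref{sandwich} applies,
say with $\eta=1$. Below, $C$ does not depend on $L$. By \eqref{squeeze} and
\eqref{U}, at any time $s\in[\te,t_1]$,
\[
|\ue-\tilde u|\leq E_s(d)+r(s),\qquad
E_s(\sigma):=C\min\big\{1,\ e^{-\lambda(|\sigma|/\ep-C_3e^{Ls})}\big\}.
\]
Note that $\int_\R E_s\leq C\ep e^{Ls}$, and that $E_s(\sigma)\leq\ep$ for
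$|\sigma|\geq d_0$ if $\ep$ is small.

The Neumann heat kernel $\mathcal G$ of $D\Delta$ in $\om$ has mass one and
satisfies $0\leq\mathcal G(x,y,\tau)\leq C\tau^{-N/2}e^{-c|x-y|^2/\tau}$ for
$0<\tau\leq T$ and some $c>0$ \cite[Section 3.2]{D}. Each level set
$\{d(\cdot,s)=\sigma\}$ with $|\sigma|<d_0$ is covered by a bounded number of
uniformly Lipschitz graphs. Integrating the Gaussian over these graphs, we see
that the surface integral of $\mathcal G(x,\cdot,\tau)$ over the level set is at
most $C\tau^{-1/2}$. As in \cite[Section 7]{AHM}, the coarea formula then gives,
for $\te\leq s<t\leq t_1$,
\[
\int_\om\mathcal G(x,y,t-s)\,|\ue-\tilde u|(y,s)\,dy
\leq\frac{C\ep e^{Ls}}{\sqrt{t-s}}+\ep+r(s).
\]
For $s\leq\te$ the left-hand side is at most $2R$. Also $\te\leq\ep$ and
$\int_{\te}^Tr\leq C\ep$. Duhamel's formula for $\ve-\tilde v$ and the local
Lipschitz bound on $h$ therefore yield
\[
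\omega(t)\leq C\int_0^t\omega(s)\,ds+C\ep e^{Lt}\qquad(0\leq t\leq t_1).
\]
By Gronwall's inequality, $\omega(t)\leq C_4\ep e^{Lt}$ on $[0,t_1]$, with $C_4$
independent of $L$. Fix $L$ so large that also $L^{1/4}>C_4$. Then \eqref{boot}
is strict at $t_1$, which forces $t_1=T$. Thus $\omega=O(\ep)$ on $[0,T]$,
\eqref{g-close} holds, and Theorem \ref{main} and Corollary \ref{error} apply to
$\ue$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
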